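# On the Undecidability of Tiling 3-dimensional Space with a Single Polycube Ball

Claude

*Autonomous unpublished manuscript*

**Abstract** A topological disk that tiles the plane by translations also tiles it periodically. In dimension 3, Demaine and Langerman recently proved that translational tiling by one connected polycube is undecidable. This paper shows that, from dimension 3 on, requiring the tile to be a ball does not restrict its tilings at all. From any finite set $F\subset\mathbb Z^n$ with $n\ge3$, we compute a polycube $B$ homeomorphic to a closed ball. Up to a change of coordinates, the tilings of $\mathbb R^n$ by congruent copies of $B$ are exactly the translational tilings of $\mathbb Z^n$ by $F$. It follows that tiling $\mathbb R^3$ with one polycube ball is undecidable, that the periodic tiling conjecture fails for a ball in $\mathbb R^3$, and that some ball in $\mathbb R^3$ is spectral but does not tile.

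**Keywords** undecidability, translational tiling, polycube, topological ball, periodic tiling conjecture

**MSC (2020)** 52C22, 68Q17

## 1 Introduction

The study of undecidability in tiling began when Wang [19] asked for an algorithm deciding whether a finite set of squares with colored edges tiles the plane by translations. Berger [2] proved that there is none.

A single tile was expected to behave better. The periodic tiling conjecture [11] predicted that a tile which admits a translational tiling admits a periodic one, and this would give an algorithm. Greenfeld and Tao refuted the conjecture in high dimension [6]. They also proved undecidability for one tile when the dimension is part of the input and the set to be tiled is periodic [7]. A counterexample in $\mathbb Z^3$ was later given in [15].

**Definition 1** A *tile* is a finite nonempty set $F\subset\mathbb Z^n$. A set $A\subset\mathbb Z^n$ is a *tiling set* of $F$, written $F\oplus A=\mathbb Z^n$, if every point of $\mathbb Z^n$ is uniquely a sum $v+a$ with $v\in F$ and $a\in A$. A *polycube ball* is a finite union of unit cubes of the integer grid that is homeomorphic to the closed $n$-ball. A tiling is *periodic* if it has $n$ linearly independent translational periods.

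Much work has gone into lowering the number $k$ of tiles needed for undecidability in a fixed dimension $n$. For connected tiles in the plane, Ollinger [14] obtained $k=11$, and a sequence of improvements has led to $k=4$, due to Stade [17]. In higher dimensions, Yang and Zhang treated $(n,k)=(3,6)$, $(4,3)$ and $(3,3)$ in [20–22], and Kim [9] treated $(3,2)$. Demaine and Langerman then reached one tile.

**Theorem 1** (see [3]) For each fixed $n\ge3$, no algorithm decides whether a given tile in $\mathbb Z^n$ has a tiling set. This remains true for connected tiles.

All these results concern how much complexity simple tiles can carry, and the number of tiles is only one measure of simplicity. Another is shape. A convex body that tiles by translations tiles periodically (Venkov and McMullen; see [12]), and so does a topological disk in the plane [1, 8]. Connectedness alone is known not to help: Greenfeld and Kolountzakis [4] made counterexamples connected by raising the dimension, and Kim [9] made tiles connected without raising it. The tile of Theorem 1 is made connected by Kim's method. These theorems assert nothing further about the topology of the tile, so the analogue of the planar theorem remained to be settled.

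**Question 1** Must a ball that tiles $\mathbb R^3$ by translations tile periodically? Is tiling by one polycube ball decidable?

Both answers are negative, for a general reason.

**Theorem 2** Let $n\ge3$. From any tile $F\subset\mathbb Z^n$ one can compute a polycube ball $B\subset\mathbb R^n$ and a nonsingular integer matrix $M$ with the following property. The tilings of $\mathbb R^n$ by congruent copies of $B$ are exactly the images under isometries of the families
$$\{B+Ma:\ a\in A\},\qquad F\oplus A=\mathbb Z^n .$$

Thus $B$ has the same tilings as $F$, and allowing real translations, rotations and reflections creates no others.

**Theorem 3**

(i) For each fixed $n\ge3$, it is undecidable whether a polycube ball tiles $\mathbb R^n$. This holds for integer translations, for real translations, and for arbitrary isometries.

(ii) For each $n\ge3$, some polycube ball tiles $\mathbb R^n$ by translations and admits no periodic tiling by congruent copies.

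(iii) There is a polycube ball $B\subset\mathbb R^3$ such that $L^2(B)$ has an orthogonal basis of exponentials, but $B$ does not tile $\mathbb R^3$.

Dimension 3 is the lowest possible in Theorem 2 and in the translational statements of (i) and (ii). The new result is Theorem 2. Theorem 3 follows by applying it to the tiles of [3], [15] and [10], whose properties we quote.

The natural way to connect a tile is to replace each of its points by a copy of one suitable shape. Contact between two copies then depends only on the difference of their positions. A difference that occurs several times in $F$ produces several contacts, and these can close up into cycles. We use two shapes instead, one placed along $F$ and the other along a dilate $rF$. The dilate has every tiling set that $F$ has, while the differences between $F$ and $rF$ are all distinct. Each contact can therefore be prescribed separately. The use of distinct differences to isolate a single coincidence is borrowed from the Golomb rulers of [22].

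Section 2 contains two combinatorial lemmas. Section 3 introduces the building blocks, and Section 4 assembles them into $B$. Section 5 proves Theorems 2 and 3, and Section 6 concludes.

## 2 Combinatorial lemmas

The first lemma is a case of Tijdeman's dilation lemma [18]; see also [5].

**Property 1** If $F\oplus A=\mathbb Z^n$ and $r>|F|$ is prime, then $rF\oplus A=\mathbb Z^n$.

**Proof** The $r$-th convolution power of $1_F$ is congruent to $1_{rF}$ modulo $r$. Hence
$$1_{rF}*1_A\equiv 1_F^{*r}*1_A=|F|^{r-1}\equiv1\pmod r .$$
The left side takes values between $0$ and $|F|<r$, so it is identically $1$. □

**Property 2** Let $n\ge3$, let $F\subset\mathbb Z^n$ be finite, and let $c>0$. One can compute $U\in\mathrm{GL}_n(\mathbb Z)$ that preserves the last coordinate and such that distinct points of $UF$ have first coordinates at least $c$ apart.

**Proof** For an integer $z$, put
$$U(x)=\bigl(zx_1+(z^2+1)x_2+z^3x_3+\dots+z^nx_n,\ \ x_1+zx_2,\ \ x_3,\dots,x_n\bigr).$$
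The determinant is $-1$. For $x\ne0$, the first coordinate of $U(x)$ is a nonconstant polynomial in $z$. Since $F-F$ is finite, every large $z$ works. □

## 3 Building blocks

From now on $n\ge3$. The last coordinate of $\mathbb R^n$ is called *vertical*, and the others *horizontal*. For $h\in\mathbb Z$, let $\tau(h)=1$ if $h$ is even and $\tau(h)=2$ if $h$ is odd.

**Definition 2** (Brick) For $p\in\mathbb Z^{n-1}$ and $h\in\mathbb Z$, the *brick* with *center* $p$ and *height* $h$ is the closed box
$$\langle p,h\rangle=I_1\times\dots\times I_{n-1}\times[h,h+1],\qquad
I_d=\begin{cases}[p_d,\ p_d+1],&d=\tau(h),\\ [p_d-1,\ p_d+2],&d\ne\tau(h).\end{cases}$$
Two bricks are *linked* if their heights differ by exactly $1$ and their centers differ by at most $1$ in every coordinate.

For $n=3$, a brick is a bar of three cubes, and the bars of consecutive layers are perpendicular, as in a woodpile. Two criteria for disjointness follow directly from the definition.

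**(D1)** Two bricks are disjoint if their heights differ by at least $2$, or if their centers differ by at least $4$ in some coordinate.

**(D2)** Let $b\in\mathbb Z$. The brick $\langle p,h\rangle$ lies in $\{x_2\ge b+1\}$ if $p_2\ge b+2$, or if $p_2=b+1$ and $h$ is odd. It lies in $\{x_2\le b\}$ if $p_2\le b-2$, or if $p_2=b-1$ and $h$ is odd.

Criterion (D2) allows two chains of bricks to leave one brick of even height without touching each other.

For a positive even integer $Y$, put
$$\varphi(v)=(3v_1,\dots,3v_{n-1},Yv_n),\qquad \Lambda=\varphi(\mathbb Z^n).$$
The *type* of $\langle p,h\rangle$ is the pair $(h\bmod Y,\ p_{\tau(h)}\bmod 3)$. There are $3Y$ types.

**Property 3** (Slicing) Take a finite family of bricks in which every type occurs. For each type, divide $[0,1]$ into closed intervals of positive length, one for each brick of that type. Shrink the factor $I_{\tau(h)}$ of each brick to $p_{\tau(h)}$ plus its interval, and call the result the *slice* of the brick. Then the $\Lambda$-translates of the slices tile $\mathbb R^n$. The slices of two linked bricks meet in a horizontal $(n-1)$-dimensional box.

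**Proof** The $\Lambda$-translates of one brick tile the set
$$\{x:\ x_n\in[h,h+1]+Y\mathbb Z,\ \ x_{\tau(h)}\in[p_{\tau(h)},p_{\tau(h)}+1]+3\mathbb Z\}.$$
This set depends only on the type, and the $3Y$ such sets tile $\mathbb R^n$. Slicing divides each of them among the bricks of its type.

For linked bricks, in each of the first two coordinates the short factor of one lies inside the long factor of the other. This remains true after slicing. In every other horizontal coordinate, their factors overlap in length at least $2$. □

The last building blocks are patterns of bumps. Number the $2n$ directions $\pm e_d$ by $\iota=1,\dots,2n$. If direction $\iota$ is $\pm e_d$, put
$$\Pi_\iota=\{0\}\cup\{4(\iota n+d')e_{d'}:\ 1\le d'\le n,\ d'\ne d\}.$$
Each pattern has $n$ points, is orthogonal to its direction, and has diameter at most $\Delta=4n(2n+1)$ in the maximum norm.

**Property 4** Suppose a signed permutation matrix $g$ sends direction $\iota$ to direction $\iota'$, and $g\Pi_\iota$ is a translate of $\Pi_{\iota'}$. Then $\iota=\iota'$ and $g$ is the identity.

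**Proof** Since $n\ge3$, the origin is the only point of a pattern whose differences with all the other points are parallel to axes. Hence $g\Pi_\iota=\Pi_{\iota'}$. The length $4(\iota n+d')$ determines both $\iota$ and $d'$. So $\iota=\iota'$, and $g$ fixes every $e_{d'}$ with $d'\ne d$. By hypothesis it then fixes $e_d$ as well. □

## 4 A single polycube ball

Let $F=\{v_1,\dots,v_m\}$. The polycube $B$ will consist of $m$ copies of a large *tree* and $m$ copies of a small *bead*, joined alternately in a chain.

Translating $F$ does not change its tiling sets. We may therefore assume that the last coordinate of $v_i$ is $-w_i$, where $0\le w_i\le W$ for an integer $W$. By Property 2, we may also assume that distinct points of $F$ have first coordinates at least $8(W+1)$ apart. The change of basis will be absorbed into $M$.

**Parameters.** Let $v_i'\in\mathbb Z^{n-1}$ be the horizontal part of $v_i$, and let $a_i,b_i$ be the first two coordinates of $3v_i'$. Put $N=2m-1$ and $L=10+\max_i|b_i|$. Let $r$ be any prime satisfying
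$$r>m,\qquad r\ge W+5,\qquad 3r\ge 2L+8N,\qquad 3r\ge\max_{i,j}|a_i-a_j|+16(W+1)+4. \tag{1}$$
Then put
$$E=\max_{i,j}\|3v_i'-3rv_j'\|_\infty+L+8N+8(W+1)+2,$$
$$h_0=8N,\qquad h_1=h_0+E,\qquad h_2=h_1+E,\qquad Y=h_2+12,\qquad R=rY .$$
The even number $Y$ determines $\varphi$ and $\Lambda$. Note that $r\Lambda=(3r\mathbb Z)^{n-1}\times R\mathbb Z$.

For $h\ge0$, let $s(h)$ be the number of integers in $[0,h]$ that are congruent modulo $R$ to one of $h_2+1,\dots,h_2+8$. Then
$$s(h)=0\ \ (h\le h_2),\qquad 0\le s(h+1)-s(h)\le1,\qquad s(h+R)=s(h)+8. \tag{2}$$

**The beads.** Let $\beta=\langle0,(W+1)Y-2\rangle$ and $\beta_i=\beta+\varphi(v_i)$. The bead $\beta_i$ has center $3v_i'$ and even height
$$t_i=(W+1-w_i)Y-2,\qquad Y-2\le t_i\le R-2 .$$
The beads are pairwise disjoint by (D1).

**The tree.** The family $T$ of bricks consists of a trunk and $N$ arms. Coordinates omitted from a center below are zero.

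The *trunk* has one brick at each height $-3Y\le h\le8(N-1)$. For $h\ge0$, its center is $(0,L+h)$. For $h<0$, its center is $(u,L+u)$, where $u=\lfloor(-h-1)/Y\rfloor\in\{0,1,2\}$. The bricks of negative height include every type.

The *arms* are numbered $l=0,\dots,N-1$. They are labeled, in any order, by the triples
$$(i,j,\sigma)=(i,i,+1)\quad(1\le i\le m),\qquad (i,j,\sigma)=(i,i+1,-1)\quad(1\le i<m).$$
The *target* of the arm labeled $(i,j,\sigma)$ is the brick
$$\beta_i-r\varphi(v_j)=\langle c,t\rangle,\qquad c=3v_i'-3rv_j',\qquad t=t_i+w_jR .$$
Put $o(h)=8(w_j+1)-s(h)$. Arm $l$ has one brick at each height $8l+1\le h\le t-1$, with center $p(h)$ defined as follows.

1. $p(8l+1)=(0,L+8l-1)$, and $p(h)=(0,L+8l-2)$ for $8l+2\le h\le h_0$.
2. Between heights $h_0$ and $h_1$, the second coordinate stays fixed. The others move, by at most $1$ per step, to the corresponding coordinates of $c+8\sigma(w_j+1)e_1$.
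3. Between heights $h_1$ and $h_2$, only the second coordinate moves, by at most $1$ per step, to $c_2+2\sigma$.
4. $p(h)=c+\sigma o(h)e_1+2\sigma e_2$ for $h_2\le h\le t-2$.
5. $p(t-1)=c+\sigma e_2$.

The choice of $E$ leaves enough time for steps 2 and 3. Since $t-2\ge w_jR+h_2+8$ and $t<(w_j+1)R$, we have $o(t-2)=o(t-1)=0$. Thus $0\le o(h)\le8(W+1)$ along the arm.

Call two bricks of $T$ *neighbors* if they are consecutive in the trunk or in an arm, or if they are the trunk brick of height $8l$ and the first brick of arm $l$. Neighbors are linked, and the neighbor graph is a tree. The last brick of each arm is linked to its target.

The drift $o(h)$ in step 4 keeps an arm away from its own vertical translates by multiples of $R$. The next property says that there are no unintended contacts at all, even modulo $r\Lambda$.

**Property 5** Let $X\in T$ and $\gamma\in r\Lambda$.

(a) For $X'\in T$, the bricks $X$ and $X'+\gamma$ are disjoint, unless $\gamma=0$ and $X,X'$ are equal or neighbors.

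(b) The bricks $X$ and $\beta_i+\gamma$ are disjoint, unless $X$ is the last brick of an arm labeled $(i,j,\sigma)$ and $\gamma=-r\varphi(v_j)$.

**Proof** Let $X'$ be a brick of $T$ or one of the beads $\beta_i$. By (D1), we may assume that the heights of $X$ and $X'+\gamma$ differ by at most $1$. If $X,X'$ are equal or neighbors, then $\gamma$ is horizontal. In that case either $\gamma=0$ or (D1) applies, because $3r-1\ge4$. We exclude such pairs from now on.

Call a brick of $T$ *early* if its height is at most $h_1$, and *late* if its height is at least $h_1$. Every late brick belongs to an arm. The second coordinate of the center of an early brick lies in
$$[L-2,\ L+8N]. \tag{3}$$
If $X,X'$ both have heights in $[-3Y,h_2]$, then $\gamma$ is horizontal, since $3Y+h_2<R-1$. So it cannot happen that one has height below $h_1$ and the other has height strictly between $h_1$ and $h_2$. Three cases remain.

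*Case 1: both bricks are early.* If $\gamma_2\ne0$, use (1), (3) and (D1). Let $\gamma_2=0$. Bricks in different arms have centers at least $7$ apart in the second coordinate. Otherwise one brick is in arm $l$ and the other is in the trunk. The trunk brick has height greater than $8l$, since the two are not neighbors. They are then separated by (D2) with $b=L+8l$.

*Case 2: one brick is early, and the other is a bead or has height at least $h_2$.* Modulo $3r$, the second coordinate of the center of the latter lies in $[8-L,L-8]$. By (1), this interval is at distance at least $6$ from (3) modulo $3r$. So (D1) applies.

*Case 3: each brick is late or is a bead.* A late brick of height $h$ in an arm labeled $(i,j,\sigma)$ has first center coordinate congruent to $a_i+\sigma o(h)$ modulo $3r$. For $\beta_i$ this coordinate is $a_i$. Distinct $a_i$ are at least $24(W+1)$ apart. Hence (1) and (D1) settle all pairs with different indices $i$. For equal indices there are three possibilities.

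- *The bricks lie in the same arm.* Their heights then differ by at least $R-1$. By (2), their values of $o$ differ by at least $7$, and they differ by at most $8(W+1)$. So (D1) applies.

- *The bricks lie in the two arms with opposite signs.* If one has height at most $h_2$, its value of $o$ is at least $8$. The first coordinates then differ, modulo $3r$, by an amount between $8$ and $16(W+1)$, and (D1) applies. Otherwise both come from steps 4 and 5. By (D2), their $x_2$-ranges lie, modulo $3r$, in the disjoint intervals $[b_i+1,b_i+4]$ and $[b_i-3,b_i]$.

- *$X$ lies in an arm labeled $(i,j,\sigma)$, and $X'=\beta_i$.* The height of $X$ is $h=t_i+\kappa R+\delta$, with $0\le\kappa\le w_j$ and $|\delta|\le1$. If $\kappa<w_j$, then $h<w_jR$, so $o(h)\ge8$ and (D1) applies. If $\kappa=w_j$, then $X$ is the last brick of the arm. Now $\beta_i+\gamma$ is either the target or a horizontal translate of it by a nonzero vector of $r\Lambda$. In the latter case (D1) applies. □

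**Slicing.** Apply Property 3 to $T\cup\{\beta\}$, using intervals with rational endpoints. Choose them so that the slice of $\beta$ is at most half as thick as every other slice. Let $C$ be the slice of $\beta$, and let $Q^0$ be the union of the slices of $T$. Define
$$B^0=\bigcup_{j=1}^m\bigl(Q^0+r\varphi(v_j)\bigr)\ \cup\ \bigcup_{i=1}^m\bigl(C+\varphi(v_i)\bigr).$$

**Bumps and pits.** It remains to force the tiles into alignment. We use the familiar device of moving a few cubes by lattice vectors (compare [6, 13]).

Put $\lambda_d=\varphi(e_d)$. For each $d$ there are slices $X_d,X_d'$ of $T$ such that
$$\Phi_d=X_d\cap(X_d'+\lambda_d)$$
is an $(n-1)$-dimensional box orthogonal to $e_d$, with $X_d$ on its negative side. For $d<n$, take $X_d=X_d'$ to be the slice of a trunk brick of height $h\in\{-1,-2\}$ with $\tau(h)\ne d$. For $d=n$, take the slices of the trunk bricks of heights $-1$ and $-Y$. These two bricks have the same center, so Property 3 applies.

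Now enlarge everything, including $\varphi$, by an integer factor, and keep the same notation. Choose the factor so that all slices have integer vertices and all their edges have length at least $3$. Choose it also so large that each $\Phi_d$ contains translates of the two patterns of the directions $\pm e_d$, as sets of unit faces, at distance more than $\Delta$ from each other and from the relative boundary of $\Phi_d$.

Let $J_{\lambda_d}$ consist of the unit cubes of $X_d'+\lambda_d$ resting on the pattern of $e_d$. Let $J_{-\lambda_d}$ be the translate by $-\lambda_d$ of the unit cubes of $X_d$ resting on the pattern of $-e_d$. For each of the $2n$ vectors $\lambda=\pm\lambda_d$, the set $J_\lambda$ then lies in $Q^0+\lambda$ and rests against $Q^0$.

Obtain $Q$ from $Q^0$ by adding the cubes of every $J_\lambda$ and removing the cubes of every $J_\lambda-\lambda$. The added cubes are *bumps*, and those of $J_\lambda$ point in the direction of $\lambda$. The removed cubes are *pits*. Finally, put
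$$B=\bigcup_{j=1}^m\bigl(Q+r\varphi(v_j)\bigr)\ \cup\ \bigcup_{i=1}^m\bigl(C+\varphi(v_i)\bigr). \tag{4}$$
Every step of the construction is effective.

## 5 Proofs of Theorems 2 and 3

**Proof of Theorem 2** We show that $B$ has the stated property with $M=\varphi$. In the original coordinates of $F$, this matrix is $\varphi U$.

- **The polycube $B$ is a ball.** By Property 5(a), the $m$ copies of $Q^0$ in $B^0$ are pairwise disjoint, and two slices in one copy meet only if they come from neighbors. By Property 5(b), the $j$-th copy meets the $i$-th bead only if $j\in\{i,i+1\}$, and then in just one slice. Trees and beads therefore form the chain
$$\text{tree }1,\ \text{bead }1,\ \text{tree }2,\ \text{bead }2,\ \dots,\ \text{tree }m,\ \text{bead }m .$$
So the intersection graph of all the boxes of $B^0$ is a tree. By Property 3, each nonempty intersection is an $(n-1)$-dimensional box in the boundaries of both boxes. Add the boxes in an order in which each meets exactly one earlier box. Two piecewise linear $n$-balls that meet in an $(n-1)$-ball of their boundaries have an $n$-ball as their union [16, Chapter 3]. Hence $B^0$ is a ball.

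  The positions of the copies of $Q^0$ differ by vectors of $r\Lambda$, so they never differ by $\pm\lambda_d$. By Property 3, translating one copy by $\pm\lambda_d$ therefore gives a set whose interior misses $B^0$. It follows that $B^0$ coincides with a half-space near every bump and every pit. Pushing a unit face of this flat boundary outward or inward does not change the homeomorphism type. Thus $B$ is a ball.

- **The family $\{B+\varphi(a):a\in A\}$ is a tiling if and only if $F\oplus A=\mathbb Z^n$.** In passing from $Q^0$ to $Q$, each removed cube was replaced by a $\Lambda$-translate of itself. So the $\Lambda$-translates of $Q$ and $C$ still tile $\mathbb R^n$. By (4), the family is a tiling exactly when it uses each of these translates once. This means
$$rF\oplus A=\mathbb Z^n\qquad\text{and}\qquad F\oplus A=\mathbb Z^n .$$
The second equation implies the first by Property 1.

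Now consider any tiling of $\mathbb R^n$ by congruent copies of $B$. It is locally finite. After applying an isometry, we may assume that $B$ itself is a tile. Call a tile *aligned* if it is a $\Lambda$-translate of $B$. It remains to prove that every tile is aligned.

Let $B_1$ be an aligned tile, and let $Q+\mu$ be one of its $m$ copies of $Q$, where $\mu\in\Lambda$. Fix $\lambda=\pm\lambda_d$ and a pit $P$ in $J_\lambda-\lambda+\mu$.

- **The pit $P$ is a bump of another tile, and that tile is made of grid cubes.** Let $x$ be a vertex at the closed end of $P$. Near $x$, the closure of the complement of $B_1$ is the orthant spanned by $P$. By local finiteness, some other tile $B_2$ has a unit cube $P'$ containing $x$. The cone of $P'$ at $x$ contains a congruent copy of an orthant and lies inside the orthant of $P$. Comparing solid angles shows that the two cones coincide, so $P'=P$. Consequently $B_2=g(B)$ for an isometry $g$ preserving the integer grid.

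  Only one cube sharing a facet with $P$ lies outside $B_1$, so $P$ has at most one adjacent cube in $B_2$. On the other hand, a cube of $B$ that is not a bump has at least $n\ge3$ adjacent cubes in its slice, of which at most one is a pit. Hence $P$ is a bump of $B_2$, and it points in the direction of $\lambda$.

- **The tile $B_2$ is aligned, and $Q+\mu-\lambda$ is one of its copies of $Q$.** The bump $P$ belongs to $g(J_{\lambda'}+\nu)$ for some $\lambda'=\pm\lambda_{d'}$ and some copy $Q+\nu$ in $B$. The linear part of $g$ sends the direction of $\lambda'$ to that of $\lambda$. So all cubes of $g(J_{\lambda'}+\nu)$ lie in the same layer orthogonal to $\lambda$ as $P$, within distance $\Delta$ of $P$. In this part of the layer, every cube belongs to $B_1$ except those of $J_\lambda-\lambda+\mu$. Both patterns have $n$ cubes, and therefore
$$g(J_{\lambda'}+\nu)=J_\lambda-\lambda+\mu .$$
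By Property 4, $\lambda'=\lambda$ and $g$ is the translation by $\mu-\lambda-\nu\in\Lambda$. This proves the claim.

- **Every tile is aligned.** The vectors $\pm\lambda_d$ generate $\Lambda$. Repeating the last two steps shows that aligned tiles cover $Q+\Lambda$. Any other tile would lie in $C+\Lambda$. If $\theta\ge3$ is the thickness of $C$, this set is contained in a union of disjoint, periodically spaced parallel slabs of width $\theta$. A connected tile would lie in just one slab. But every slice of $T$ has all its edges of length at least $2\theta$. So $B$ contains a cube of side $2\theta-2>\theta$, and cannot fit in the slab.

The tiling is therefore $\{B+\varphi(a):a\in A\}$ for some $A\subset\mathbb Z^n$. By the second step, $F\oplus A=\mathbb Z^n$. □

**Proof of Theorem 3**

(i) If $F$ has a tiling set, then $B$ tiles by integer translations. If $F$ has none, then $B$ has no tiling by congruent copies. Apply Theorem 1.

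(ii) By [15], there is a tile in $\mathbb Z^3$ that has tiling sets but no periodic one. The same is true of its image in $\mathbb Z^3\times\{0\}\subset\mathbb Z^n$, as one sees by treating the cosets of $\mathbb Z^3\times\{0\}$ separately. Apply Theorem 2 to this tile. The translational periods of $\{B+Ma:a\in A\}$ are exactly the images under $M$ of the periods of $A$, so none of these tilings is periodic.

(iii) Kolountzakis and Matolcsi [10] constructed a tile $F\subset\mathbb Z^3$ with no tiling set and a set $\Sigma\subset\mathbb Q^3$ with the following property: the vectors $(e^{2\pi i\,\xi\cdot v})_{v\in F}$, for $\xi\in\Sigma$, form an orthogonal basis of $\mathbb C^F$. The existence of such a set $\Sigma$ survives the normalization in Section 4. Choose a positive integer $q$ with $q\Sigma\subset\mathbb Z^3$. By Dirichlet's theorem, we may take the prime $r$ in (1) congruent to $1$ modulo $q$. The resulting ball $B$ does not tile, by Theorem 2.

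The set $D=Q\cup C$ is a fundamental domain of $\Lambda$. For each fixed $\xi$, the exponentials with frequencies in $\varphi^{-\mathsf T}(\xi+\mathbb Z^3)$ form an orthogonal basis of $L^2(D)$. Identify $L^2(D+\varphi(F))$ with $L^2(D)\otimes\mathbb C^F$. The exponentials with frequencies in $\varphi^{-\mathsf T}(\Sigma+\mathbb Z^3)$ then form an orthogonal basis of this space.

By (4), $B$ is obtained from $D+\varphi(F)$ by moving each piece $Q+\varphi(v_j)$ by $(r-1)\varphi(v_j)\in q\Lambda$. All these exponentials are invariant under $q\Lambda$. Hence they also form an orthogonal basis of $L^2(B)$. □

**Remark 1** Theorem 2 is false for $n=2$. Every translational tiling of the plane by one simply connected polyomino has a nonzero period [1]. But $F=\{0,2\}^2$ has a tiling set with no nonzero period. The four cosets of $2\mathbb Z^2$ are tiled independently, so one can shift rows aperiodically in one coset and columns aperiodically in another.

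## 6 Summary and outlook

This paper shows that, in every dimension $n\ge3$, each tile has the same tilings as some polycube ball. The periodicity and decidability theorems for planar disks therefore have no topological extension to higher dimensions. The main step is to place two different shapes along $F$ and $rF$, which makes it possible to arrange their contacts in a tree without changing the tiling sets.

Two questions are not answered here. First, our balls have long thin arms and are far from convex. It would be interesting to know whether a star-shaped or orthogonally convex tile in $\mathbb R^3$ can be aperiodic. Second, the construction needs a third dimension for its arms to pass one another. It says nothing about translational tiling of the plane with two or three connected polyominoes, the cases left open in [17].
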